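# A short proof of the covering group theorem for compact connected groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-sheeted covering mappings $p:X\to G$ from connected Hausdorff spaces onto compact groups are considered. We give a short proof of the theorem of Grigorian and Gumerov that $X$ carries a topological group structure for which $p$ is a homomorphism. The proof uses the tube lemma and the uniqueness of liftings, and it needs no approximation by Lie groups. The criteria of triviality for coverings of compact connected abelian groups are then deduced.

## Introduction

The subject of this note is the lifting of a group structure along a finite-sheeted covering mapping.

For connected, locally path connected groups this is done classically by lifting paths [1; Theorem 79]. A compact connected group, a solenoid for instance, need not be locally connected, and then paths do not suffice. Grigorian and Gumerov [2; Theorem 1] proved that the group structure nevertheless lifts to every connected finite-sheeted covering space. They write the group as an inverse limit of Lie groups, construct a compatible system of coverings of these groups, apply the classical theorem to each, and pass to the limit.

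The theorem was also obtained by Eda and Matijević [3], who extended it to overlays (coverings with a coherent system of slices) of compact groups [4] and of locally compact groups [5]. We quote these three papers for their results only. The work closest to ours is that of Dydak [6]. For a regular overlay which is uniform with respect to translations, he identifies the covering space with a group of homeomorphisms lying over translations, and he constructs these homeomorphisms by lifting discrete chains [6; Theorem 6.4]. Regularity is needed to make the result independent of the chain. To reach compact groups, he realizes the overlay as a pull-back of a simplicial covering and factors the classifying mapping, up to homotopy, through a Lie group [6; Corollary 7.4]. Thus the proofs in [2] and [6] both rest on the structure theory of compact groups.

In the present note we lift only the translations close to the identity. They are all obtained at once by inverting the mapping
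$$(x,y)\mapsto \bigl(p(y)p(x)^{-1},\,x\bigr)$$
near the diagonal of $X\times X$. It follows that the group of all lifted translations has open orbits, and so it is transitive because $X$ is connected. Lie groups, inverse limits, nerves, homotopies and chains are not used, and regularity never has to be checked.

The idea of identifying $X$ with a group of lifted translations is the one used in [6]; for the classical lifting of group actions see [7; Chapter I, §9]. Describing a covering by a neighborhood of the diagonal is familiar from the work of Berestovskii and Plaut [8]. Inverting a local homeomorphism near a compact set on which it is injective is the usual device in the tubular neighborhood theorem. Our contribution is the construction of §2 together with the open orbit argument, which replace the approximation.

There are four sections. Notation is fixed in Section 1, small translations are lifted in Section 2, and the covering group theorem is proved in Section 3. In Section 4 we derive the applications to abelian groups given in [2].

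## 1. Preliminaries

All spaces are Hausdorff, neighborhoods are open, and mappings and homomorphisms are continuous. A mapping $p:X\to G$ is a *$k$-sheeted covering mapping*, $k\ge1$, if $G$ is covered by open sets $W$ such that $p^{-1}(W)$ is a disjoint union of $k$ open *slices*, each mapped homeomorphically onto $W$. Such sets $W$ are called *evenly covered*. A covering mapping is open and locally injective.

In §§1–3, $G$ is a compact group with identity $e$, and $p:X\to G$ is a finite-sheeted covering mapping. We need two elementary facts.

**(A) Tube lemma** [9; Lemma 26.8]. *If $X$ is compact, then an open subset of $G\times X$ containing $\{e\}\times X$ contains $U\times X$ for some neighborhood $U$ of $e$.*

**(B) Uniqueness of liftings.** *Let $Z$ be connected, and let $f_1,f_2:Z\to X$ be mappings with $p\circ f_1=p\circ f_2$. If they agree at one point, then $f_1=f_2$.*

Indeed, the set on which they agree is closed since $X$ is Hausdorff, and open since $p$ is locally injective.

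Being compact and regular, $G$ is a finite union of compact sets $C$, each contained in an evenly covered set $W$. If $V$ is a slice over $W$, then $F=V\cap p^{-1}(C)$ is homeomorphic to $C$. Listing all these pairs $F\subset V$, we obtain compact sets $F_j$ and open sets $V_j$ such that
$$X=F_1\cup\dots\cup F_m,\qquad F_j\subset V_j,\qquad p|_{V_j}\ \text{is injective}.\tag{1}$$
In particular, $X$ is compact.

## 2. Lifting of small translations

We first choose a neighborhood of the diagonal which separates the sheets.

**Lemma.** *There is a symmetric neighborhood $N$ of the diagonal in $X\times X$ such that, for each $x\in X$, the mapping $p$ is injective on the set $\{y:(x,y)\in N\}$.*

*Proof.* Remove from $X\times X$ the closed sets $F_j\times(X\setminus V_j)$ and $(X\setminus V_j)\times F_j$ for $j=1,\dots,m$. The remaining set $N$ is open and symmetric, and it contains the diagonal. By (1), a point $x$ lies in some $F_j$, and then $\{y:(x,y)\in N\}\subset V_j$. ∎

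**Proposition.** *There are a neighborhood $U=U^{-1}$ of $e$ and homeomorphisms $T_g:X\to X$, $g\in U$, with the following properties:*

*T1) $p(T_g(x))=g\,p(x)$ and $T_g^{-1}=T_{g^{-1}}$;*

*T2) the function $(g,x)\mapsto T_g(x)$ is continuous on $U\times X$;*

*T3) each $a\in X$ has a neighborhood $O_a$ such that, for $x\in O_a$, the element $g=p(x)p(a)^{-1}$ lies in $U$ and $T_g(a)=x$.*

*Proof.* Consider
$$\Phi:N\to G\times X,\qquad \Phi(x,y)=\bigl(p(y)p(x)^{-1},\,x\bigr).$$
This mapping is open, being the open mapping $(x,y)\mapsto(p(y),x)$ followed by the homeomorphism $(g,x)\mapsto(g\,p(x)^{-1},x)$ of $G\times X$. It is injective by the Lemma. Hence $\Phi$ is a homeomorphism onto an open set, and this set contains all the points $\Phi(x,x)=(e,x)$. By (A), there is a neighborhood $U$ of $e$ with $U\times X\subset\Phi(N)$. Replacing $U$ by $U\cap U^{-1}$, we may assume that $U=U^{-1}$.

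For $g\in U$ and $x\in X$, let $T_g(x)$ be the second coordinate of $\Phi^{-1}(g,x)$. Then T2) holds, and
$$y=T_g(x)\iff (x,y)\in N\ \text{ and }\ p(y)=g\,p(x).\tag{2}$$
The condition on the right is unchanged when $(g,x,y)$ is replaced by $(g^{-1},y,x)$. Therefore $T_{g^{-1}}$ is inverse to $T_g$, so $T_g$ is a homeomorphism and T1) holds. Finally, (2) gives T3) with
$$O_a=\{x:(a,x)\in N,\ p(x)p(a)^{-1}\in U\}.\qquad ∎$$

## 3. Covering group theorem

We can now prove the main theorem of [2].

**Theorem 1.** *Suppose that $X$ is connected, $G$ is a compact group, $p:X\to G$ is a finite-sheeted covering mapping, and $\tilde e\in p^{-1}(e)$. Then $X$ has exactly one topological group structure with identity $\tilde e$ for which $p$ is a homomorphism. The group $X$ is compact, and it is abelian whenever $G$ is.*

*Proof.* Let $H$ be the group of all homeomorphisms $h$ of $X$ for which there is $g\in G$ with
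$$p(h(y))=g\,p(y)\quad\text{for all } y\in X.$$
Here necessarily $g=p(h(\tilde e))$. By (B), an element of $H$ is therefore determined by its value at $\tilde e$.

By T1), every $T_g$ belongs to $H$. By T3), the $H$-orbit of any point $a$ contains $O_a$. Thus all orbits are open, and since $X$ is connected there is only one orbit.

Consequently $h\mapsto h(\tilde e)$ is a bijection $H\to X$. Denote its inverse by $x\mapsto L_x$, and use it to transfer the group structure of $H$ to $X$. The identity is $\tilde e$, and
$$xy=L_x(y),\qquad x^{-1}=L_x^{-1}(\tilde e),\qquad p(xy)=p(x)p(y).$$

To check continuity, fix $a\in X$ and put $g(x)=p(x)p(a)^{-1}$ for $x\in O_a$. By T3), the element $T_{g(x)}\circ L_a$ of $H$ sends $\tilde e$ to $x$, so it equals $L_x$. Hence
$$xy=T_{g(x)}\bigl(L_a(y)\bigr),\qquad x^{-1}=L_a^{-1}\bigl(T_{g(x)^{-1}}(\tilde e)\bigr).$$
By T2), these expressions are continuous on $O_a\times X$ and on $O_a$, respectively. So $X$ is a topological group. It is compact by (1).

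Any multiplication with the required properties is a lifting of the mapping $(x,y)\mapsto p(x)p(y)$ which sends $(\tilde e,\tilde e)$ to $\tilde e$. As $X\times X$ is connected, (B) shows that there is only one such lifting. If $G$ is abelian, then $(x,y)\mapsto yx$ is such a lifting too, whence $xy=yx$. ∎

**Remark.** Compactness and the finiteness of the degree served only to produce $N$ and $U$, so the argument also applies to overlays. Let $p:X\to G$ be an overlay from a connected space onto any topological group. By [6; Definitions 2.5 and 4.1], there is an open cover $\mathcal S$ of $X$ with two properties:

- for $V\in\mathcal S$, the set $p^{-1}(p(V))$ is a disjoint union of members of $\mathcal S$, each mapped homeomorphically onto $p(V)$;
- $p$ is injective on the union of the members of $\mathcal S$ containing any given point.

Suppose that $U=U^{-1}$ is a neighborhood of $e$ such that every set $Ug$ lies in some $p(V)$, $V\in\mathcal S$. For compact $G$ such a $U$ exists by Lebesgue's covering lemma. By the second property, $N=\bigcup_{V\in\mathcal S}V\times V$ satisfies the Lemma. By the first, for each $x$ we can choose $V\in\mathcal S$ with $x\in V$ and $Up(x)\subset p(V)$. Hence $U\times X\subset\Phi(N)$, and the rest of the construction is unchanged. This proves the result of [4] on overlays of compact groups, and shows that the regularity hypothesis in [6; Theorem 6.4] can be omitted.

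## 4. Covering mappings onto abelian groups

Now let $G$ be a compact connected abelian group. We write its character group $\widehat G$ multiplicatively and call it *$k$-divisible* if every character is the $k$-th power of a character. A $k$-sheeted covering is *trivial* if its covering space is a disjoint union of $k$ open sets, each mapped homeomorphically onto $G$.

The next two theorems are Theorems 2 and 3 of [2]. Their deduction from Theorem 1 follows that paper and is included for completeness. We use the fact that characters separate the points of a compact abelian group [10; (22.17)].

**Theorem 2.** *If $\widehat G$ is $k$-divisible, then every $k$-sheeted covering mapping $p:X\to G$ with $X$ connected is a homeomorphism.*

*Proof.* By Theorem 1, we may regard $p$ as an open surjective homomorphism of compact abelian groups, with kernel $K$ of order $k$. Let $\chi\in\widehat X$. Since $\chi^k$ is trivial on $K$, it factors through $G$. By divisibility, $\chi^k=(\eta\circ p)^k$ for some $\eta\in\widehat G$. The character $\chi/(\eta\circ p)$ takes finitely many values on the connected group $X$, so it is trivial. Thus every character of $X$ is trivial on $K$. Hence $K=\{\tilde e\}$, and the open mapping $p$ is bijective. ∎

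**Theorem 3.** *The group $\widehat G$ is $k!$-divisible if and only if every $k$-sheeted covering mapping onto $G$ is trivial.*

*Proof.* Let $\widehat G$ be $k!$-divisible, and let $p:Y\to G$ be a $k$-sheeted covering mapping. If $Z\subset Y$ is nonempty, open and closed, then over a sufficiently small neighborhood of any point of $G$ each slice either lies in $Z$ or misses $Z$. As $G$ is connected, $p|_Z$ is a covering mapping onto $G$ of constant positive degree. Degrees add under splitting, so after finitely many splittings $Y$ becomes a disjoint union of connected open and closed sets. Each of them covers $G$ with some degree $d\le k$. Since $d$ divides $k!$, Theorem 2 gives $d=1$. Hence $p$ is trivial.

Conversely, suppose that all $k$-sheeted coverings of $G$ are trivial. Let $1\le d\le k$ and $\chi\in\widehat G$. The space
$$Z=\{(g,z)\in G\times\mathbb S^1: z^d=\chi(g)\}$$
is a $d$-sheeted covering of $G$. Adding $k-d$ disjoint copies of $G$, we obtain a $k$-sheeted covering, which is trivial. Its sheets are connected, so one of them lies in $Z$. This gives a mapping $s:G\to\mathbb S^1$ with $s^d=\chi$. Dividing by $s(e)$, we may assume that $s(e)=1$. The mapping $(g,h)\mapsto s(gh)s(g)^{-1}s(h)^{-1}$ on the connected space $G\times G$ takes values in the $d$-th roots of unity, and so it is identically $1$. Thus $s$ is a character. We conclude that $\widehat G$ is $d$-divisible for all $d\le k$, and therefore $k!$-divisible. ∎

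**Remark.** An *$n$-mean* on $G$ is a symmetric mapping $\mu:G^n\to G$ with $\mu(g,\dots,g)=g$. Keesling [11; Theorem 1.1] proved that $G$ has an $n$-mean exactly when $\widehat G$ is $n$-divisible. So the conditions of Theorem 3 are also equivalent to the existence of a $k!$-mean on $G$, which is Theorem 4 of [2].
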